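# Well-covered graphs without large bicliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *well-covered* if any two of its maximal independent sets have equal size. We prove that a well-covered graph with no $K_{t,t}$ subgraph has a vertex whose degree is bounded in terms of $t$ alone. Moreover, every vertex of large degree in such a graph lies in a set of fewer than $t$ vertices whose deletion leaves a well-covered graph with the same independence number.

It follows that well-covered graphs, whose recognition is co-NP-complete in general, can be recognized in polynomial time in every class that excludes some bipartite graph as a subgraph. These classes include the classes of bounded degree, the proper minor-closed classes, and classes with a superlinear number of edges. Partitions into strong cliques behave differently: deciding whether one exists is NP-complete for graphs of bounded degree, but polynomial for planar graphs.

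## 1. Introduction

An independent set of a graph is *maximal* if no other independent set contains it, and a clique is *strong* if every maximal independent set meets it. We study three properties. A graph is:

- *well-covered* if any two of its maximal independent sets have equal size,
- *localizable* if its vertices can be partitioned into strong cliques,
- *$K_{t,t}$-subgraph-free* if none of its subgraphs, induced or not, is isomorphic to $K_{t,t}$.

Well-covered graphs were introduced by Plummer [15]; see [16] for a survey. Recognizing them is co-NP-complete [6, 17], even among graphs with no induced $K_{1,4}$ [5]. Localizable graphs form a subclass, defined by Yamashita and Kameda [19] and studied by Hujdurović, Milanič and Ries [11, 12].

A recurring question is whether sparsity makes well-covered graphs tractable. Finbow, Hartnell and Nowakowski characterized those of girth at least five [8] and those without cycles of lengths four and five [9]. Caro, Ellingham and Ramey [4] gave a polynomial algorithm for graphs of bounded maximum degree. Dean and Zito [7] asked about planar graphs, and their question is repeated in [11] together with its analogue for localizability. Well-covered graphs without 4-cycles were investigated by Brown, Nowakowski and Zverovich [2], and Levit and Tankus [14] list recognition as open even when 4-cycles and 6-cycles are both excluded.

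All these classes exclude a biclique as a subgraph. We show that this hypothesis alone is enough. Our results fall into three parts.

**1. Structure.**

**Theorem 1.1.** *For every $t\ge2$ there is a constant $D$ such that every non-empty well-covered $K_{t,t}$-subgraph-free graph has a vertex of degree at most $D$.*

For girth at least five, a bound on the minimum degree can be read off from the classification in [8]. Theorem 1.1 identifies exactly when such a bound exists. Since $K_{n,n}$ is well-covered, the well-covered members of a subgraph-closed class have bounded minimum degree if and only if the class omits some biclique.

The theorem cannot be strengthened to bound the average degree or the degeneracy. Indeed, attaching a leaf to every vertex of a $K_{t,t}$-subgraph-free graph makes it well-covered and creates no $K_{t,t}$.

Call a set $K\subseteq V(G)$ *removable* if every maximal independent set of $G-K$ is maximal in $G$. If $G$ is well-covered and $K$ is removable, then $G-K$ is well-covered and has the same independence number. Removable singletons are the *extendable* vertices of [8]. We derive Theorem 1.1 from the following result.

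**Theorem 1.2.** *For every $t\ge2$ there is a constant $d_0$ such that, in a well-covered $K_{t,t}$-subgraph-free graph, every vertex of degree at least $d_0$ belongs to a removable set of fewer than $t$ vertices.*

**2. Recognition.**

**Theorem 1.3.** *For every fixed $t$, one can decide in polynomial time whether a given $K_{t,t}$-subgraph-free graph is well-covered.*

This covers the classes mentioned above and answers the questions from [7, 14]. The algorithm branches at a vertex of minimum degree, as does the $O((d+1)^{\alpha}(|V|+|E|))$ algorithm of Araújo et al. [1] for $d$-degenerate graphs with independence number $\alpha$. Theorem 1.1 bounds the branching. We then show that it suffices to explore the branches that depart from the greedy choice a bounded number of times. This way of pruning a search tree is the limited discrepancy search of Harvey and Ginsberg [10].

**3. Localizable graphs.** Localizability is polynomial for maximum degree at most three [12]. Theorem 1.3 has no analogue for this property unless P = NP, but the planar question of [11] has a positive answer.

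**Theorem 1.4.** *Recognizing localizable graphs is NP-complete for well-covered graphs of maximum degree at most $370$, and polynomial for planar graphs.*

**Structure of the paper.** Section 2 contains notation and two selection lemmas. Section 3 proves a domination theorem, which is the main step. Theorems 1.1 and 1.2 are deduced from it in Section 4. Theorem 1.3 is proved in Section 5 and Theorem 1.4 in Section 6. Section 7 lists open questions.

## 2. Preliminaries

Graphs are finite and simple. We write $\alpha(G)$ for the independence number. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A set $Y$ *dominates* $X$ if every vertex of $X$ has a neighbor in $Y$. A vertex or set is *complete* to $X$ if it is adjacent to all of $X$.

In Sections 2–5 we fix $t\ge 2$, and all graphs are $K_{t,t}$-subgraph-free. Thus any $t$ vertices have fewer than $t$ common neighbors. A *constant* depends only on $t$ and on explicitly named parameters. Let $\mathcal W_t$ be the class of well-covered $K_{t,t}$-subgraph-free graphs, including the empty graph. By the theorem of Kővári, Sós and Turán [13],
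$$|E(G)|=O\big(|V(G)|^{2-1/t}\big). \tag{1}$$

For an independent set $R$, put
$$L(R)=V(G)\setminus N[R],\qquad p_R(x)=N(x)\cap R .$$
If every vertex of $X$ has a neighbor in $R$, let $\tau_R(X)$ be the least size of a subset of $R$ that dominates $X$.

The maximal independent sets of $G-N[R]$ are exactly the sets $M\subseteq L(R)$ for which $R\cup M$ is a maximal independent set of $G$. This gives a standard fact (see [3]), which we use without further mention: *if $G\in\mathcal W_t$, then $G-N[R]\in\mathcal W_t$ and $\alpha(G-N[R])=\alpha(G)-|R|$.*

The next two lemmas are routine Ramsey-type arguments.

**Lemma 2.1.** *For every $k>t$, every sufficiently large vertex set contains an independent set $U$ of size $k$ such that every vertex with more than $t$ neighbors in $U$ is complete to $U$. Fewer than $t$ vertices are complete to $U$. The required size depends only on $k$ and $t$.*

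*Proof.* Put $m_t=t$ and $m_j=k+tk^tm_{j+1}$ for $0\le j<t$. We show by downward induction on $j$ that an independent set $N$ of size at least $m_j$ with at least $j$ common neighbors contains a suitable $U$. For $j=t$ there is no such $N$.

Let $j<t$. If some vertex that is not complete to $N$ has at least $m_{j+1}$ neighbors in $N$, apply induction to those neighbors. Otherwise choose $k$ vertices of $N$ one at a time. At each step, avoid the neighbors of every vertex that is not complete to $N$ and is adjacent to $t$ of the vertices already chosen. This excludes at most $tk^tm_{j+1}$ vertices, so the choice is possible. The resulting set is suitable.

Since the graph has no $K_{2t}$, Ramsey's theorem supplies an independent set of size $m_0$. ∎

**Lemma 2.2.** *If $\tau_R(X)>tn^t$, then $X$ contains $n$ vertices $x$ with pairwise distinct sets $p_R(x)$ such that no vertex of $R$ is adjacent to more than $t$ of them.*

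*Proof.* Suppose fewer than $n$ vertices have been chosen. At most $(t-1)n^t$ vertices of $R$ are adjacent to $t$ of them. Add to these one neighbor in $R$ of each chosen vertex. The resulting set has at most $tn^t$ elements, so some vertex of $X$ has no neighbor in it. Choose that vertex next. ∎

## 3. Common neighbors of an undominated set

Suppose that $R$ is independent but not maximal. A vertex complete to $L(R)$ lies neither in $L(R)$ nor in $R$, so it has a neighbor in $R$. In a graph of $\mathcal W_t$, a bounded part of $R$ accounts for all such vertices.

**Theorem 3.1.** *There is a constant $c$ with the following property. If $G\in\mathcal W_t$, $R$ is an independent set with $L(R)\neq\emptyset$, and $X$ is a set of vertices complete to $L(R)$, then $\tau_R(X)\le c$.*

We first treat vertices with few neighbors in $R$. Next we exclude one bounded configuration, in which the set $R$ is allowed to vary. We then reduce the theorem to that configuration in two steps.

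### 3.1. Vertices with few neighbors in $R$

**Lemma 3.2.** *For every $d$ there is a constant $m(d)\geq1$ such that, in the setting of Theorem 3.1, $\tau_R(X)\le m(d)$ whenever $|p_R(x)|\le d$ for all $x\in X$.*

*Proof.* Let $L=L(R)$. Take a maximal family $x_1,\dots,x_r\in X$ for which the sets $p_i=p_R(x_i)$ are pairwise disjoint. Their union dominates $X$, so it suffices to bound $r$. We may assume $r\ge t$, and then $|L|<t$. Hence $a=\alpha(G)-|R|$ satisfies $1\le a<t$.

Extend $(R\setminus p_i)\cup\{x_i\}$ to a maximal independent set $(R\setminus p_i)\cup A_i$, with $A_i$ disjoint from $R\setminus p_i$. Since $G$ is well-covered, $|A_i|=|p_i|+a<d+t$. The set $A_i$ contains $x_i$, so it avoids $L\cup p_i$. Thus every vertex of $A_i$ has a neighbor in $R$, and all its neighbors in $R$ lie in $p_i$. In particular, the sets $A_i$ are pairwise disjoint.

If there were no edge between $A_i$ and $A_j$ for some $i\ne j$, then
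$$\big(R\setminus(p_i\cup p_j)\big)\cup A_i\cup A_j$$
would be an independent set of size $|R|+2a>\alpha(G)$. So the at most $(d+t)r$ vertices of $\bigcup_i A_i$ span at least $\binom r2$ edges. By (1), $r$ is bounded. ∎

### 3.2. An impossible configuration

**Lemma 3.3.** *There is a constant $k>t$ for which no graph $G\in\mathcal W_t$ has an independent set $R$ such that $L=L(R)\ne\emptyset$ and $X=N(L)$ satisfy:*

1. *$X$ is complete to $L$;*
2. *$|X|\le tk$, and $X$ contains an independent set $U$ of size $k$;*
3. *every vertex outside $L\cup X$ has at most $t^2$ neighbors in $X$.*

*Proof.* Put $\beta(d)=t^2m(d)$, $b=\beta(t)$, $q=bt^4$ and $Q=t^3q$. Choose
$$k>\max\{t,\ 2bQ,\ (bt)^t,\ 4\beta(12t^5)\},$$
and suppose that such a configuration exists.

Let $H=G-(L\cup X)$. A *solution* is an independent set $S$ with $L(S)=L$, that is, a maximal independent set of $H$ that dominates $X$. Thus $R$ is a solution, and every independent set of $H$ that dominates $X$ extends to a solution. Lemma 3.2 and condition 3 give:

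(∗) For every solution $S$ and every $d$, at most $\beta(d)$ vertices of $X$ have at most $d$ neighbors in $S$.

Call a set $I$ *feasible* if it is contained in a solution. A feasible set $I$ *settles* $x\in X$ if $x\in N(I)$ and $x$ has fewer than $t$ neighbors in every solution containing $I$. By (∗), a feasible set settles at most $b$ vertices. Every feasible superset of $I$ settles all the vertices that $I$ settles.

Let $h$ be the largest integer for which some feasible set $I$ settles at least $h$ vertices and satisfies $|N(I)\cap U|\le hQ$. The empty set shows that $h$ exists, and $0\le h\le b$. Choose such a set $I$ that is maximal under inclusion. Put $X'=X\setminus N(I)$ and $U'=U\setminus N(I)$. Then $|U'|\ge k-bQ\geq k/2$.

*Claim. For every $X_0\subseteq X'$ with $|X_0|\le q$, there is a solution containing $I$ in which every vertex of $X_0$ has at least $t$ neighbors.*

Start with $J=I$ and process the vertices $x\in X_0$ in turn, keeping $J$ feasible. If some solution containing $J$ has at least $t$ neighbors of $x$, add $t$ of these neighbors to $J$. Otherwise add to $J$ one neighbor of $x$ from a solution containing $J$.

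In the second case, the new set $J$ settles $x$, which $I$ does not settle because $x\notin N(I)$. Also $|J\setminus I|\le tq$, so $|N(J)\cap U|\le hQ+t^3q=(h+1)Q$. This contradicts the choice of $h$. Hence the first case always occurs, and any solution containing the final set $J$ proves the claim.

We now construct solutions $S_1,\dots,S_t$ containing $I$. Given $S_i$, let $Y_i$ be the union of the sets $p_{S_i}(x)$ over all $x\in X'$ with $|p_{S_i}(x)|<t$. By (∗), $|Y_i|\le bt$. Choose $S_1$ arbitrarily. For $i<t$, at most $q$ vertices of $X'$ have a neighbor in $Y_1\cup\dots\cup Y_i$. By the claim, we can choose $S_{i+1}$ so that each of them has at least $t$ neighbors in $S_{i+1}$. The sets $Y_1,\dots,Y_t$ are then pairwise disjoint.

Extend $I\cup U'$ to a maximal independent set $A$ of $G$. Since $U'\neq\emptyset$, the set $A$ avoids $L$. Put $F=A\setminus(I\cup X)\subseteq V(H)$. We bound $|F|$.

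Let $r\in F$. It has no neighbor in $U'$, so the maximality of $I$ implies that $I\cup\{r\}$ is not feasible. For each $i$, the set $(S_i\setminus N(r))\cup\{r\}$ is independent in $H$ and contains $I\cup\{r\}$. It therefore fails to dominate some $x\in X$. Necessarily $x\in X'$, and $r$ is complete to the non-empty set $p_{S_i}(x)$. Consequently, one of the following holds:

- For some $i$ and some $x\in X$, the vertex $r$ is complete to $p_{S_i}(x)$ and $|p_{S_i}(x)|\ge t$. Each pair $(i,x)$ accounts for fewer than $t$ vertices $r$, so there are at most $t^3k$ such vertices.
- The vertex $r$ has a neighbor in each of $Y_1,\dots,Y_t$. These sets are disjoint, so there are at most $t(bt)^t$ such vertices.

It follows that
$$|A\setminus I|\le |X|+|F|\le tk+t^3k+t(bt)^t\le3t^3k .$$
Since $G$ is well-covered, $|S_1|\le |A|$, and hence $|S_1\setminus I|\le 3t^3k$. The set $U'$ has no neighbor in $I$, so condition 3 shows that at most $3t^5k$ edges join $U'$ to $S_1$. As $|U'|\ge k/2$, at least $k/4$ vertices of $U'$ have at most $12t^5$ neighbors in $S_1$. This contradicts (∗) and the choice of $k$. ∎

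### 3.3. The case when all neighbors are common neighbors

**Lemma 3.4.** *There is a constant $c_1$ such that, if $G\in\mathcal W_t$, $R$ is independent, $L=L(R)\ne\emptyset$, and $X=N(L)$ is complete to $L$, then $\tau_R(X)\le c_1$.*

*Proof.* Let $k$ be the constant of Lemma 3.3, and write $p=p_R$ and $\tau=\tau_R$.

For $0\le j\le t$, call a set $P\subseteq R$ *$j$-deep* if $|P|<t$ or $P$ has at least $j$ common neighbors. Subsets of $j$-deep sets are $j$-deep. Let $X_j$ be the set of $x\in X$ for which $p(x)$ is a union of at most $k^j$ sets that are $j$-deep. Then $X_0=X$. A $t$-deep set has fewer than $t$ elements, so Lemma 3.2 gives $\tau(X_t)\le m(tk^t)$.

It therefore suffices to prove, for a sufficiently large constant $n$ and every $j<t$, that
$$\tau(X_j)\le\tau(X_{j+1})+tn^t .$$
Suppose this fails for some $j$. Let $Z\subseteq R$ be a smallest set dominating $X_{j+1}$.

*Choosing candidates.* Let $X^*$ consist of those $x\in X_j\setminus N(Z)$ for which $p(x)$ is inclusion-minimal in $\{p(x'):x'\in X\}$. For every $x\in X_j\setminus N(Z)$, the set $p(x)$ contains $p(x^*)$ for some $x^*\in X^*$. Hence $\tau(X^*)>tn^t$. Lemma 2.2 gives $n$ *candidates* $u\in X^*$ with distinct sets $p(u)$, such that each vertex of $R$ lies in at most $t$ of these sets.

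For a candidate $u$, define its *block*
$$B(u)=\{x\in X:p(x)=p(u)\}.$$
The blocks are disjoint. Since $u\notin X_{j+1}$, we have $|p(u)|\ge t$, and so $|B(u)|<t$.

Fix a representation of $p(u)$ as a union of at most $k^j$ sets that are $j$-deep. For each of these sets of size at least $t$, choose $j$ common neighbors. Let $\Gamma(u)$ be the set of all chosen vertices, so $|\Gamma(u)|\le tk^t$. If $g\in(\Gamma(u)\cap X)\setminus B(u)$, then the minimality of $p(u)$ allows us to choose a vertex of $p(g)\setminus p(u)$. Call these vertices, one for each such $g$, the *witnesses* of $u$.

*Thinning the candidates.* If $n$ is large enough, there is a set $U$ of $k$ candidates and a vertex set $K$ such that:

(a) $U$ is independent, and each vertex outside $K$ has at most $t^2$ neighbors in $\bigcup_{u\in U}B(u)$;

(b) every vertex of $K\setminus L$ has a neighbor in $R\setminus\bigcup_{u\in U}p(u)$;

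(c) no witness of a member of $U$ lies in $\bigcup_{u\in U}p(u)$.

To obtain (a), keep candidates whose blocks have the same size, and list each block starting with its candidate. Apply Lemma 2.1 successively to the first members of the blocks, to the second members, and so on, each time keeping only the selected blocks. Let $K$ be the union of the sets of complete vertices arising in these applications. Then $|K|\le t^2$.

Moreover, $K\cap R=\emptyset$, because a vertex of $R$ is adjacent to at most $t$ blocks. Thus every vertex of $K\setminus L$ has a neighbor in $R$. Choose one for each, and discard the at most $t^3$ candidates adjacent to these neighbors. This gives (b).

For (c), draw an arc from $u$ to $u'$ when $p(u')$ contains a witness of $u$. This digraph has no loops, and its out-degrees are at most $t^2k^t$. So it has an independent set containing at least a $1/(2t^2k^t+1)$ fraction of the remaining candidates.

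*Reaching the impossible configuration.* Put $R'=\bigcup_{u\in U}p(u)$ and $G'=G-N[R\setminus R']\in\mathcal W_t$. In $G'$, the set of vertices outside $N[R']$ is $L$, and the neighborhood of $L$ is
$$X'=\{x\in X:p(x)\subseteq R'\}.$$
We claim that $X'=\bigcup_{u\in U}B(u)$. Clearly $X'$ contains these blocks.

Conversely, let $x\in X'$. Since $R'\cap Z=\emptyset$, we have $x\notin X_{j+1}$. Intersect $p(x)$ with the at most $k^{j+1}$ sets in the fixed representations of the $p(u)$, $u\in U$. If $x$ belonged to no $\Gamma(u)$ with $u\in U$, all these intersections would be $(j+1)$-deep, with $x$ as the additional common neighbor. This would put $x$ in $X_{j+1}$. Hence $x\in\Gamma(u)$ for some $u\in U$. If $x\notin B(u)$, then $p(x)\subseteq R'$ contains a witness of $u$, contrary to (c). The claim follows.

Thus $|X'|\le tk$. By (b), the graph $G'$ contains no vertex of $K\setminus L$. Together with (a), this shows that $G'$ and $R'$ form a configuration excluded by Lemma 3.3. ∎

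### 3.4. Proof of Theorem 3.1

Write $L=L(R)$. If $|L|\ge t$, then $|X|<t$ and the conclusion is immediate. It is therefore enough to find, by induction on $\ell$, a constant $c_\ell$ that works whenever $|L|\le\ell$. Lemma 3.4 handles $\ell=1$.

Let $|L|=\ell\ge2$. For a non-empty set $T\subseteq L$, put
$$X_T=\{x\notin L:N(x)\cap L=T\}.$$
We must bound $\tau_R(X_L)$. Let $M$ be a constant that is sufficiently large in terms of $c_{\ell-1}$.

*Case 1: $\tau_R(X_T)\le M$ for every non-empty $T\subsetneq L$.* Some $Z\subseteq R$ with $|Z|\le2^\ell M$ dominates all these sets $X_T$. Lemma 3.4 applies to $G-N[Z]$ and $R\setminus Z$, and gives $\tau_R(X_L)\le 2^\ell M+c_1$.

*Case 2: $\tau_R(X_T)>M$ for some non-empty $T\subsetneq L$.* By Lemmas 2.2 and 2.1, there is a set $U\subseteq X_T$ of size $tc_{\ell-1}+t^2+1$ with the following properties. Every vertex of $R$ has at most $t$ neighbors in $U$. So does every vertex outside the set $K$ of vertices complete to $U$.

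We have $|K|<t$, $K\cap R=\emptyset$ and $K\cap L=T$. Choose $Z\subseteq R$ with $|Z|<t$ that dominates $K\setminus L$. Put $G'=G-N[Z]$ and $U'=U\setminus N(Z)$. Then $|U'|>tc_{\ell-1}$, and every vertex of $G'-T$ has at most $t$ neighbors in $U'$.

The set $T$ is removable in $G'$. Otherwise, some maximal independent set $R^*$ of $G'-T$ leaves a non-empty subset of $T$ undominated in $G'$. Since $U'$ is complete to $T$, the induction hypothesis gives at most $c_{\ell-1}$ vertices of $R^*$ that dominate $U'$. This is impossible by the size of $U'$.

Hence $G'-T\in\mathcal W_t$. In this graph, the vertices outside $N[R\setminus Z]$ form the non-empty set $L\setminus T$, to which $X_L\setminus N(Z)$ is complete. The induction hypothesis now gives $\tau_R(X_L)\le t+c_{\ell-1}$. ∎

## 4. Removable sets and the minimum degree

**Theorem 1.2 (restated).** *In a graph $G\in\mathcal W_t$, every vertex $v$ of degree at least a constant $d_0$ belongs to a removable set of fewer than $t$ vertices.*

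*Proof.* Let $c\ge1$ be the constant of Theorem 3.1. If $d_0$ is large enough, Lemma 2.1 gives a set $U\subseteq N(v)$ of size $tc+1$. Let $K$ be the set of vertices complete to $U$. Then $v\in K$, $|K|<t$, and every vertex outside $K$ has at most $t$ neighbors in $U$.

If $K$ is not removable, some maximal independent set $R$ of $G-K$ satisfies $\emptyset\ne L(R)\subseteq K$. By Theorem 3.1, at most $c$ vertices of $R$ dominate $U$. Hence $|U|\le tc$, a contradiction. ∎

To bound the minimum degree, we try to delete an entire closed neighborhood without changing the independence number.

**Theorem 1.1 (restated).** *Every non-empty graph $G\in\mathcal W_t$ has minimum degree at most a constant $D$.*

*Proof.* Let $v$ be a vertex of minimum degree $\delta$. We may assume $\delta\ge4d_0$.

We construct induced subgraphs $G=G_0,G_1,\dots$, all in $\mathcal W_t$ and all with independence number $\alpha(G)$. Each $G_i$ contains a vertex of $N_G[v]$, since otherwise $v$ could be added to a maximum independent set of $G_i$. Among these vertices, choose $u_i$ with the largest number $\lambda_i$ of neighbors in $V(G)\setminus V(G_i)$.

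If $u_i$ has degree less than $d_0$ in $G_i$, stop. Otherwise obtain $G_{i+1}$ by deleting a removable set of $G_i$ that contains $u_i$ and has fewer than $t$ vertices.

The vertices $u_i$ are distinct, so the process stops at some index $j\le\delta$. At that point $\lambda_j>\delta-d_0\ge3\delta/4$. Each step deletes fewer than $t$ vertices, so $j>3\delta/(4t)$. Since $u_j$ was available at every earlier step,
$$\lambda_{j-i}\ge\lambda_j-ti\ge\delta/2\qquad\text{for }1\le i\le\delta/(4t).$$
Thus the deleted vertices, of which there are at most $t\delta$, span at least $\lfloor\delta/(4t)\rfloor\,\delta/2$ edges. By (1), $\delta$ is bounded. ∎

**Corollary 4.1.** *Every $G\in\mathcal W_t$ satisfies $|V(G)|\le(D+1)\alpha(G)$. Moreover, $G$ has a well-covered induced subgraph of maximum degree less than $d_0$ with the same independence number.*

*Proof.* For the first statement, delete the closed neighborhood of a vertex of minimum degree and use induction. For the second, apply Theorem 1.2 repeatedly. ∎

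## 5. Recognizing well-covered graphs

Let $G$ be $K_{t,t}$-subgraph-free, and fix an order on its vertices. A *run* starts with $I=\emptyset$ and repeats the following step until $I$ is a maximal independent set.

Let $x$ be the first vertex of minimum degree in $G-N[I]$. If that degree exceeds $D$, the run *aborts*. Otherwise the run does one of two things:

- it adds $x$ to $I$; or
- it *deviates at $x$*, adding to $I$ a non-empty independent set of neighbors of $x$ in $G-N[I]$.

**Lemma 5.1.** *There is a constant $m$ such that $G$ is well-covered if and only if no run with at most $m$ deviations aborts and all such runs produce sets of the same size.*

*Proof.* Necessity follows from Theorem 1.1. For sufficiency, suppose that no such run aborts and that they all produce sets of size $s$. Call a maximal independent set *wrong* if its size is not $s$, and suppose that a wrong set exists.

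We construct a run in which $I$ is always contained in a wrong set. If $I\cup\{x\}$ is contained in a wrong set, add $x$. Otherwise every wrong set containing $I$ meets $N(x)$. Choose one whose intersection $B$ with $N(x)$ is inclusion-maximal, and deviate by adding $B$.

By assumption, this run reaches its $m$-th deviation. For $i\in[m]=\{1,\dots,m\}$, let $x_i$ be the vertex at the $i$-th deviation, let $I_i$ be the set just before it, and let $B_i$ be the set added. Let $S$ be a wrong set containing $I_m\cup B_m$. The sets $B_i$ are disjoint and satisfy $1\le|B_i|\le D$. By their maximality, $N(x_i)\cap S=B_i$. Furthermore:

(†) Every maximal independent set containing $I_i\cup\{x_i\}$ has size $s$.

Put $g=s-|S|\ne0$. For non-empty $J\subseteq[m]$, let
$$B_J=\bigcup_{i\in J}B_i,\qquad V_J=L(S\setminus B_J),$$
and write $V_i=V_{\{i\}}$. A vertex of $V_i$ either belongs to $B_i$ or has a non-empty neighborhood in $S$ contained in $B_i$. Hence the sets $V_i$ are pairwise disjoint.

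Choose a maximal independent set $M_i$ of $G[V_i]$ containing $x_i$. Since $I_i\subseteq S\setminus B_i$, statement (†) gives
$$|M_i|=|B_i|+g. \tag{2}$$

We next bound $|V_{[m]}|$. Since $I_1\subseteq S\setminus B_{[m]}$, the vertex $x_1$ has at most $D$ neighbors in $V_{[m]}$. By (†), the graph $G[V_{[m]}]-N[x_1]$ is well-covered, with independence number $g+|B_{[m]}|-1$. Corollary 4.1 and (2) give
$$mg\le|V_{[m]}|\le(D+1)(g+Dm).$$
For $m\ge2(D+1)$ this implies $g\le 2D(D+1)\le Dm$, and hence $|V_{[m]}|\le2D(D+1)m$.

By (1), only $O(m^{2-1/t})$ pairs $\{i,j\}$ have an edge between $V_i$ and $V_j$. Also, only $O(m)$ pairs satisfy $V_{\{i,j\}}\ne V_i\cup V_j$. Indeed, a vertex in the difference has neighbors in both $B_i$ and $B_j$ and nowhere else in $S$, so it determines the pair.

If $m$ is a sufficiently large constant, some pair $i<j$ has neither property. Then $(S\setminus B_{\{i,j\}})\cup M_i\cup M_j$ is a maximal independent set containing $I_i\cup\{x_i\}$. By (2), its size is $|S|+2g\ne s$, contrary to (†). ∎

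*Proof of Theorem 1.3.* A run is determined by the steps at which it deviates and the sets added at those steps. So an $n$-vertex graph has at most $(2^Dn+1)^m$ runs with at most $m$ deviations. Carry out all of them and apply Lemma 5.1. ∎

## 6. Localizable graphs

A clique fails to be strong exactly when an independent set outside it dominates it [12]. A minimal such set is no larger than the clique. Thus, in graphs of bounded clique number, all strong cliques can be listed in polynomial time. In particular, localizability is in NP for these graphs. We now prove the two parts of Theorem 1.4.

### 6.1. Graphs of bounded degree

We reduce from satisfiability of formulas in which:

- each clause has at most three literals, on distinct variables;
- each variable occurs twice positively and once negatively;
- two clauses share at most one variable.

This restriction is NP-complete by Tovey's substitution [18]. Start from a 3-SAT formula with three distinct variables per clause, and repeat every clause three times. Replace the occurrences of each variable by new variables joined in a cycle of implications. Then negate variables where necessary.

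Let $\Omega$ be a product with one coordinate in $\mathbb Z_5$ for each clause and one coordinate in $\{0,1\}$ for each variable. We define *boxes* in $\Omega$ by constraining coordinates. Each clause $X$ has five boxes $[X\in\{a,a+1\}]$, for $a\in\mathbb Z_5$. A variable $v$ occurring positively in $X,Y$ and negatively in $Z$ has four families of boxes, with $a,b\in\mathbb Z_5$:
$$\mathcal A:[v=0,X=a,Z=b],\qquad \mathcal A':[v=0,Y=a],$$
$$\mathcal B:[v=1,X=a],\qquad \mathcal B':[v=1,Y=a,Z=b].$$

Let $G$ have these boxes as vertices, with two boxes adjacent when they are disjoint. Disjoint boxes constrain a common coordinate. A variable coordinate is constrained by $60$ boxes and a clause coordinate by at most $155$. Hence $G$ has maximum degree at most $60+2\cdot155=370$.

Pairwise intersecting boxes have a common point, as is checked coordinate by coordinate. Every point lies in exactly two boxes of each clause and of each variable. The maximal independent sets of $G$ are therefore the sets of all boxes through a point. So $G$ is well-covered, and its strong cliques are exactly the partitions of $\Omega$ into boxes.

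Suppose the formula is satisfiable. For a true variable, take the partitions $\mathcal A\cup\mathcal B$ and $\mathcal A'\cup\mathcal B'$. For a false variable, take $\mathcal A\cup\mathcal B'$ and $\mathcal A'\cup\mathcal B$. Each clause $X$ can then be assigned its own partition that refines the five slabs $[X=a]$. Combine this partition with the five boxes of $X$ to form three partitions of $\Omega$:

- the boxes for $\{0,1\}$ and $\{2,3\}$, with the pieces of slab $4$;
- the boxes for $\{1,2\}$ and $\{3,4\}$, with the pieces of slab $0$;
- the box for $\{4,0\}$, with the pieces of slabs $1,2,3$.

Together with the unassigned partitions, these show that $G$ is localizable.

Conversely, suppose that $V(G)$ is partitioned into strong cliques. For each clause $X$, choose a class $\mathcal C_X$ containing a box of $X$. Every member of $\mathcal C_X$ constrains the coordinate $X$. Since $5$ is odd, some slab $[X=a]$ is partitioned by variable boxes of $\mathcal C_X$. Boxes of different variables in this slab constrain no other common coordinate, so they intersect. Hence the slab is covered by the boxes of a single variable $v(X)$, and it uses all boxes of that variable with $X=a$.

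If a positive and a negative clause of some variable both selected it, their classes would share a box and so coincide. This is impossible, because boxes of different clauses intersect. Thus we can set each $v(X)$ so as to satisfy $X$, and the formula is satisfiable. ∎

### 6.2. Planar graphs

Consider the hypergraph on $V(G)$ whose edges are the strong cliques. We show that, in a localizable planar graph, each component of this hypergraph has at most $513$ vertices. The algorithm then lists the strong cliques, rejects if some component is larger, and examines each component by brute force.

Let $\mathcal P$ be a partition of $V(G)$ into strong cliques, and let $C\notin\mathcal P$ be a strong clique. The *span* of $C$ is the set $\{P_1,\dots,P_r\}$ of classes that it meets. Strong cliques are maximal cliques, so $r\ge2$ and each set $W_i=P_i\setminus C$ is non-empty.

The sets $W_1,\dots,W_r$ have no independent transversal, since one would dominate $C$. For each $j$, however, the sets $W_i$ with $i\ne j$ do have one: take it from a maximal independent set meeting $C\cap P_j$. This has two consequences.

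(i) The set $\bigcup_iW_i$ is connected, since otherwise transversals of its components could be combined. It also dominates $C$. As $G$ has no $K_5$ minor, $r\le|C|\le3$.

(ii) The set $Q_j=\bigcup_{i\ne j}P_i$ is connected. Each of $C\cap P_j$ and $W_j$ is dominated by an independent subset of $Q_j$, namely a vertex of $C\setminus P_j$ and the transversal above, respectively. In particular, $|P_j|\le3$.

We claim that two spans sharing a class $P$ share a second class. Otherwise (ii) gives disjoint connected sets $Q,Q'$, each dominating $P$. There are two cases.

- If $P=\{u,v\}$, then strongness of $P$ makes $N(u)\setminus P$ and $N(v)\setminus P$ disjoint and complete to each other. Each meets both $Q$ and $Q'$, so $G$ contains $K_{3,3}$.
- If $|P|=3$, an edge between $Q$ and $Q'$ would give a $K_5$ minor, so there is none. The two spans give two splits of $P$ into non-empty parts, and one part of the first together with one part of the second covers $P$. By (ii), an independent subset of $Q\cup Q'$ dominates $P$, contradicting its strongness.

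This proves the claim. Since spans have at most three classes, intersection of spans is a transitive relation. Hence any two spans in one component share two classes.

A component with no span is a single class and has at most four vertices. Otherwise fix a span $\sigma$ in the component; its union has at most nine vertices. Every further class $P$ of the component lies in the span of some clique $C'$ whose other two classes belong to $\sigma$. The class $P$ has at least three neighbors in $\bigcup\sigma$: two in $C'$ and, by (i), one outside $C'$. As $G$ has no $K_{3,3}$ minor, there are at most $2\binom93=168$ such classes. The component therefore has at most $3\cdot171=513$ vertices. ∎

## 7. Concluding remarks

We have shown that excluding a biclique as a subgraph bounds the minimum degree of well-covered graphs and makes their recognition polynomial. The constants in our proofs are very large, and the exponent in Theorem 1.3 depends on $t$.

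Several questions remain. The graph $K_{2t-1}$ shows that $D\ge2t-2$; can $D$ be taken polynomial in $t$? Is recognition fixed-parameter tractable with parameter $t$? Do Theorems 1.1 and 1.3 extend to graphs whose maximal independent sets differ in size by at most a constant? Finally, is localizability polynomial in every proper minor-closed class?
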